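\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem:Main}{Theorem~\ref{T:Main}}
\newtheorem*{theorem:General}{Theorem~\ref{T:General}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
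\newcommand{\oY}{\overline{Y}}
\newcommand{\oM}{\overline{\cM}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Log-algebraic identities and sums over isogenies]{Log-algebraic identities on Drinfeld modules \\ and sums over isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G09; Secondary 11M38, 11F52}

\begin{abstract}
The log-algebraicity theorem of Chang, El-Guindy, and Papanikolas involves Anderson's $\star$-operation, which is built from the Carlitz module. We extend the theorem, with an explicit degree bound, to a $\star$-operation built from a Drinfeld module of any rank by summing over its isogenies. We also extend Anderson's original theorem from rank one to every rank, over an arbitrary coefficient ring. The proofs identify the coefficients of the series with global residues.
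\end{abstract}

\keywords{Drinfeld modules, log-algebraicity, isogenies, Hecke operators, residues}

\maketitle

\section{Introduction} \label{S:Intro}

Anderson \cite{And94}, \cite{And96} discovered that the exponential of a rank one Drinfeld module turns certain twisted harmonic series into polynomials. The Drinfeld module plays two roles in his theorem: it supplies the exponential, and it supplies the twist. Over $\FF_q[\theta]$, Chang, El-Guindy, and Papanikolas~\cite{CEP} allowed arbitrary rank in the first role, and they asked whether this can be done in the second, in particular with one module in both roles \cite[Rem.~4.3]{CEP}. In this paper we show that it can. With one module in both roles we do so for every coefficient ring.

Let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. Let $A_+$ be the set of monic elements of $A$, and $A_{i+}$ the set of those of degree~$i$. Consider a Drinfeld module
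\begin{equation} \label{E:phi}
 \phi_\theta=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r, \qquad \kappa_k\in A,\quad \kappa_r\neq 0,
\end{equation}
and write its dual Goss $L$-series as $L(\phi^\vee,s-1)=\sum_{a\in A_+}\mu(a)a^{-s}$. The theorem of \cite{CEP} says that for $\beta\in A[x]$ the series
\begin{equation} \label{E:cE}
 \cE_\phi(\beta,z):=\exp_\phi\Biggl(\sum_{a\in A_+}\frac{\mu(a)\,(a\star\beta)}{a}\,z^{q^{\deg a}}\Biggr)
\end{equation}
lies in $A[x,z]$. Here $a\star\beta=\beta(C_a(x))$, where $C_\theta=\theta+\tau$ is the Carlitz module. Gezmi\c{s}~\cite{Gezmis} extended this to several variables~$x_1,\dots,x_s$.

If $C_a$ is simply replaced by $\psi_a$ for a module $\psi$ of higher rank, the statement becomes false (Example~\ref{Ex:naive}). The property of the $C_a$ to retain is that they are all of the monic separable isogenies out of $C$. In higher rank an isogeny changes the module, so we let $\beta$ depend on the module as well. Take the generic monic Drinfeld module of rank $n\geq1$,
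\begin{equation} \label{E:psi}
 \psi_\theta=\theta+g_1\tau+\dots+g_{n-1}\tau^{n-1}+\tau^n, \qquad R:=A[g_1,\dots,g_{n-1},x_1,\dots,x_s].
\end{equation}
A finite $A$-submodule $H$ of $\psi$ gives an isogeny $P_H(X)=\prod_{h\in H}(X-h)$ onto a monic module $\psi^H$. For $\beta\in R$, let $\beta^H$ be the value of $\beta$ at the coefficients of $\psi^H_\theta$ and at $P_H(x_1),\dots,P_H(x_s)$. Writing $|H|\in A_+$ for the generator of the Fitting ideal of $H$, we put
\begin{equation} \label{E:star}
 a\star\beta:=\sum_{|H|=a}\beta^H .
\end{equation}
For $n=1$ this is Anderson's operation. Our first result is the following.

\begin{theorem:Main}
For every $n\geq 1$ and every $\beta\in R$, the series $\cE_\phi(\beta,z)$ formed with the operation \eqref{E:star} lies in $R[z]$, and
\[
 \deg_z\cE_\phi(\beta,z)\leq q^{\,r\lfloor h(\phi)+\omega(\beta)\rfloor}.
\]
\end{theorem:Main}

Here $h(\phi)=\max_k \deg\kappa_k/(q^k-1)$, and $\omega(\beta)$ is the weighted degree defined in~\eqref{E:omega}. For $n=1$ and $\beta=x^m$ we have $\omega(\beta)=m/(q-1)$, so the bound sharpens the bound $q^{r(m+\max\deg\kappa_k)/(q-1)}$ of \cite{CEP}.

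When $\psi$ also supplies the exponential, we need neither that the module be defined over $A$ nor that $A$ be a polynomial ring. We write $\partial P_H$ for the coefficient of $X$ in $P_H(X)$. The following is stated more precisely in \S\ref{S:LogAlg}.

\begin{theorem:General}
Let $A$ be the ring of functions on a smooth projective geometrically connected curve over $\FF_q$ that are regular away from one closed point. Let $\psi$ be the universal monic Drinfeld $A$-module of rank $n\geq1$, and let $\cR$ be the polynomial ring in $x_1,\dots,x_s$ over its ring of definition. Then for every $\beta\in\cR$,
\[
 \exp_\psi\Biggl(\sum_H\frac{\beta^H}{\partial P_H}\,z^{\#H}\Biggr)\in\cR[z],
\]
where $H$ runs through the finite $A$-submodules of $\psi$.
\end{theorem:General}

The case $n=1$ is Anderson's theorem, in the general form proved by Angl\`es, Ngo Dac, and Tavares Ribeiro~\cite{ANT17}. For $A=\FF_q[\theta]$ we obtain in addition
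\begin{itemize}
\item a version for two independent generic modules of arbitrary ranks, with a degree bound (Theorem~\ref{T:Pair});
\item the formula $\log_\phi(z)=\sum_G z^{\#G}/\partial P_G$ for every Drinfeld module of generic characteristic (Corollary~\ref{C:log}).
\end{itemize}

In \cite{And96} and \cite{CEP} the series is shown to terminate by means of a supremum norm over the torsion of a rank one module. That argument does not carry over, because isogeny classes in higher rank are unbounded. We proceed as follows.
\begin{itemize}
\item We consider all monic isogenies of degree $q^i$ out of $\psi$, including the inseparable ones. They form a complete intersection, and the reciprocal of its Jacobian produces both the factor $1/a$ and the coefficients of the Carlitz exponential (Proposition~\ref{P:points}).
\item Sums over these isogenies are therefore global residues. They are integral, and they vanish for large $i$ by the Euler--Jacobi theorem. By duality, $a\star\beta$ is a polynomial of bounded degree in the coefficients of $a$ (Proposition~\ref{P:interp}).
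\item For general $A$ we use the residue theorem on a compactified cover of the moduli space. The Tate uniformization controls the boundary (Lemma~\ref{L:pole}).
\end{itemize}

Log-algebraicity has been extended in several other directions. For several variables and Stark units see \cite{APT}, \cite{ANT17}, \cite{Gezmis}, and for $t$-modules see \cite{ANT20}, \cite{GreenNgoDac}. Recent class formulas and formulas for logarithms are in \cite{CGL} and \cite{GezmisGreen}. To our knowledge, the $\star$-operation in all earlier work comes from a module of rank one. The operation \eqref{E:star} is a normalization of the usual Hecke operator, and its complete multiplicativity is familiar from Drinfeld modular forms~\cite{Gekeler88}. Theorem~\ref{T:Main} uses the integrality of the case $n=1$, which is due to \cite{CEP} and \cite{Gezmis}. Theorems~\ref{T:Pair} and~\ref{T:General} use no earlier log-algebraicity theorem.

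In \S\ref{S:Notation} we fix notation, and in \S\ref{S:Isogenies} we study the equations of isogenies. The theorems are stated in \S\ref{S:LogAlg}. For $A=\FF_q[\theta]$ they are proved in \S\ref{S:Integrality} (integrality) and \S\ref{S:Degrees} (degrees). General coefficient rings are treated in \S\ref{S:General}, and \S\ref{S:Examples} contains examples.

\section{Notation and setting} \label{S:Notation}

Except in Theorem~\ref{T:General} and \S\ref{S:General}, we have $A=\FF_q[\theta]$. For an $\FF_q$-algebra $S$, let $S[\tau]$ be the twisted polynomial ring with $\tau c=c^q\tau$, which we identify with the ring of $\FF_q$-linear polynomials. We write $\partial Q$ for the constant term of $Q\in S[\tau]$. A superscript $(j)$ means that all coefficients are raised to the power $q^j$. For a Drinfeld module $\phi$ of generic characteristic we write $\exp_\phi=\sum_j\alpha_j(\phi)\tau^j$, so that $\alpha_0=1$ and $\phi_a\exp_\phi=\exp_\phi a$. Its finite submodules are always taken over an algebraically closed field. With $t$ a new variable, we put
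\[
 b_j(t)=\prod_{k=0}^{j-1}\bigl(t-\theta^{q^k}\bigr), \qquad D_j=b_j\bigl(\theta^{q^j}\bigr), \qquad q_n=\frac{q^n-1}{q-1}.
\]
Thus $\alpha_j(C)=1/D_j$. See \cite[Ch.~3--4]{Goss} for background.

We set $g_0=\theta$ and regard the ring $R$ of \eqref{E:psi} as a polynomial ring over $\FF_q$. For $\beta\in R$, let $\omega(\beta)$ be the largest weight of a monomial of $\beta$, where
\begin{equation} \label{E:omega}
 \omega(x_k)=\frac{1}{q^n-1}, \qquad \omega(g_l)=\frac{q^n-q^l}{q^n-1} \quad (0\leq l<n).
\end{equation}

Now let $\phi$ be as in \eqref{E:phi}. For $\wp\in A_+$ irreducible, let $\Pi_\wp\in A[X]$ be the characteristic polynomial of Frobenius of the reduction of $\phi$ modulo $\wp$, with $\Pi_\wp=1$ if the reduction has rank~$0$. The function $\mu\colon A_+\to A$ of \cite[\S3]{CEP} is the multiplicative function with
\[
 \sum_{m\geq0}\mu(\wp^m)X^m=\Pi_\wp(0)/\Pi_\wp(\wp X).
\]
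We need only the following two facts about it.

\begin{theorem}[{\cite[Lem.~3.5]{CEP}, \cite[Thm.~5.3]{Gezmis}}] \label{T:Known}
Let $\phi$ be as in \eqref{E:phi}.
\begin{enumerate}
\item[(a)] For $a\in A_+$ we have $\deg\mu(a)\leq(1-1/r)\deg a$.
\item[(b)] For every $s\geq0$, the series
\[
 \exp_\phi\Biggl(\sum_{a\in A_+}\frac{\mu(a)\,C_a(x_1)\cdots C_a(x_s)}{a}\,z^{q^{\deg a}}\Biggr)
\]
has coefficients in $A[x_1,\dots,x_s]$.
\end{enumerate}
\end{theorem}

\section{Isogenies and characteristic polynomials} \label{S:Isogenies}

Let $\psi$ and $R$ be as in \eqref{E:psi}. In this section $F$ is an algebraically closed field with a homomorphism $R\to F$ that is injective on $A$. The operation \eqref{E:star} is defined by taking for $F$ an algebraic closure of the fraction field of $R$.

\begin{lemma} \label{L:star}
For $a\in A_+$, the map $\beta\mapsto a\star\beta$ is an $A$-linear endomorphism of $R$. Moreover $a\star1=1$ and $a\star(b\star\beta)=(ab)\star\beta$.
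\end{lemma}

\begin{proof}
The torsion points of $\psi$ are integral over $R$ and separable over its fraction field, and $\psi^H_\theta$ is obtained from $P_H\psi_\theta$ by right division by the monic element $P_H$. Hence $a\star\beta$ is integral and Galois invariant, so it lies in $R$. Linearity holds because $\partial\psi^H_\theta=\theta$.

A specialization that is injective on $A$ is bijective on torsion points, so \eqref{E:star} is valid over every $F$. It follows that for $\wp$ irreducible, $\wp\star(b\star\beta)$ is the sum of $\beta^H$ over the pairs $H'\subseteq H$ with $|H'|=\wp$ and $|H|=\wp b$. Given $H$, the number of $H'$ is the number of lines in a nonzero $A/\wp$-vector space, which is $1$ modulo $q$. Thus $\wp\star(b\star\beta)=(\wp b)\star\beta$. The same count gives $\wp\star1=1$, and the lemma follows by induction.
\end{proof}

Fix $i\geq0$. With indeterminates $p=(p_1,\dots,p_i)$ and $y=(y_0,\dots,y_{n-1})$, and with $p_0=1$, put
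\begin{equation} \label{E:delta}
 P=\sum_{k=0}^ip_k\tau^{i-k}, \qquad \psi'_\theta=\tau^n+\sum_{l=0}^{n-1}y_l\tau^l, \qquad
 \delta=P\psi_\theta-\psi'_\theta P=\sum_{m=0}^{i+n-1}f_m\tau^m .
\end{equation}
Thus we have $i+n$ polynomials $f_m\in R[p,y]$ in $i+n$ variables. Note that we do not require $y_0=\theta$. We give the elements of $R$ weight $0$ and set
\begin{equation} \label{E:w}
 w(p_k)=1-q^{-k}, \qquad w(y_l)=q^n-q^l.
\end{equation}
The weight $w(Q)$ of a polynomial is the largest weight of its monomials. For $\beta\in R$, let $\tbeta\in R[p,y]$ be the result of substituting $y_l$ for $g_l$ ($0\leq l<n$) and $P(x_k)$ for $x_k$. Then
\begin{equation} \label{E:wbeta}
 w(\tbeta)\leq(q^n-1)\,\omega(\beta).
\end{equation}

For an $R$-algebra $S$, the $t$-motive of $\psi$ in the sense of \cite{And86} is $M=S[\tau]$ with $t\cdot m=m\psi_\theta$. It is free over $S[t]$ on $1,\tau,\dots,\tau^{n-1}$. Taking $S=R[p,y]$ and computing determinants in this basis, we define
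\[
 \Delta(m):=(-1)^{i(n-1)}\det\bigl(m,\tau P,\dots,\tau^{n-1}P\bigr)\in S[t], \qquad \chi:=\Delta(P).
\]

\begin{lemma} \label{L:Delta}
The following hold.
\begin{enumerate}
\item[(a)] We have $\deg_t\Delta(m)\leq(\deg_\tau m+(n-1)i)/n$. The coefficients of $\Delta(1)$ have weight at most $q_n-1$.
\item[(b)] We have $\chi=t^i+c_1t^{i-1}+\dots+c_i$, with $w(c_k)\leq q_n(1-q^{-k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $t^k\cdot\tau^l$ is monic of degree $nk+l$ in $\tau$. So the $\tau^l$-coordinate of $m$ has degree at most $(\deg_\tau m-l)/n$ in $t$, and
\begin{equation} \label{E:detdeg}
 \deg_t\det(m_0,\dots,m_{n-1})\leq\frac1n\sum_{l=0}^{n-1}(\deg_\tau m_l-l).
\end{equation}
The coefficients of $\tau^lP$ have weight less than $q^l$. This proves (a).

Up to sign, $\chi$ is the sum over all $(k_0,\dots,k_{n-1})$ of the terms
\[
 p_{k_0}p_{k_1}^q\cdots p_{k_{n-1}}^{q^{n-1}}\det\bigl(\tau^{i+e_0},\dots,\tau^{i+e_{n-1}}\bigr), \qquad e_l=l-k_l .
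\]
The determinant with all $k_l=0$ has leading term $(-1)^{i(n-1)}t^i$, and the others have smaller degree by \eqref{E:detdeg}. So $\chi$ is monic of degree $i$. The displayed term has weight $q_n-\sum q^{e_l}$. It contributes to $c_k$ only if the $e_l$ are distinct and $\sum e_l\geq\sum(l-k)$. In that case either some $e_l\geq n-k$, or the $e_l$ are the numbers $l-k$ in some order. Either way $\sum q^{e_l}\geq q_nq^{-k}$.
\end{proof}

\begin{proposition} \label{P:points}
The common zeros of the $f_m$ over $F$ are the points
\[
 P=\tau^jP_H, \qquad \psi'_\theta=(\psi^H_\theta)^{(j)},
\]
where $0\leq j\leq i$ and $H$ is a submodule of $\psi$ with $\#H=q^{i-j}$. At such a point, with $a=|H|$, the following hold.
\begin{enumerate}
\item[(a)] We have $\tbeta=(\beta^H)^{q^j}$, $y_0=\theta^{q^j}$, and $\chi=a(t)b_j(t)$.
\item[(b)] The Jacobian determinant of the $f_m$ with respect to $(p,y)$ is, up to a sign depending only on $i$ and $n$,
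\[
 \chi(y_0)=a^{q^j}D_j\neq0.
\]
\item[(c)] We have $\Delta(1)(y_0)/\chi(y_0)=\alpha_j(\psi)/(\partial P_H)^{q^j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A monic $P\in F[\tau]$ is uniquely of the form $\tau^jP_H$ with $H=\ker P$. If $P\psi_\theta=\psi'_\theta P$, then $H$ is stable under $\psi_\theta$ and $\psi'_\theta=(\psi^H_\theta)^{(j)}$. The converse is clear, and so are the first two formulas in (a).

Let $M=F[\tau]$. Since $t\cdot QP=Q\psi'_\theta P$, the left ideal $MP$ is an $F[t]$-submodule with basis $P,\dots,\tau^{n-1}P$. Hence $\chi$ is the characteristic polynomial of $t$ on $M/MP$. On $M/MP_H=\Hom_{\FF_q}(H,F)$ the characteristic polynomial is $a(t)$. On $MP_H/MP$, in the basis $\tau^kP_H$ ($k<j$), the action of $t$ is triangular with diagonal entries $\theta^{q^k}$. This proves (a).

As $q$-th powers have derivative zero, we have
\begin{equation} \label{E:ddelta}
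 d\delta=(t-y_0)\cdot dP-\sum_{l=0}^{n-1}dy_l\,\tau^lP.
\end{equation}
The elements $1,\dots,\tau^{i-1},P,\dots,\tau^{n-1}P$ are related to $1,\dots,\tau^{i+n-1}$ by a unitriangular matrix. In the first of these bases the Jacobian matrix is block triangular. One diagonal block is the action of $t-y_0$ on $M/MP$, and the other is minus the identity. This proves (b).

For $m\in M$, let $\lambda(m)$ be the coefficient of $\tau^j$ in $m\exp_\psi$. Then
\begin{equation} \label{E:lambda}
 \lambda(m\psi_b)=b^{q^j}\lambda(m), \quad \lambda(1)=\alpha_j(\psi), \quad \lambda(P)=(\partial P_H)^{q^j}, \quad \lambda(\tau^lP)=0
\end{equation}
for $b\in A$ and $l\geq1$. By Cramer's rule, $\chi\cdot1-\Delta(1)\cdot P$ is an $F[t]$-linear combination of $\tau P,\dots,\tau^{n-1}P$. Applying $\lambda$ gives (c).
\end{proof}

\section{Log-algebraicity in arbitrary rank} \label{S:LogAlg}

We now state the main results. The first contains \cite[Thm.~4.1]{CEP} and \cite[Thm.~5.3]{Gezmis} as the case $n=1$.

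\begin{theorem} \label{T:Main}
Let $\phi$ be as in \eqref{E:phi}. For every $n\geq 1$ and every $\beta\in R$, the series $\cE_\phi(\beta,z)$ of \eqref{E:cE}, formed with the operation \eqref{E:star}, lies in $R[z]$, and
\[
 \deg_z\cE_\phi(\beta,z)\leq q^{\,r\lfloor h(\phi)+\omega(\beta)\rfloor}.
\]
\end{theorem}

In the second result $\phi$ is generic too, so that it can be specialized to a monic module over any domain containing $A$.

\begin{theorem} \label{T:Pair}
Let $\phi$ be the generic monic module of rank $r$, over a ring $R'$ formed as in \eqref{E:psi} with its own variables. For $\gamma\in R'$ and $\beta\in R$,
\[
 \exp_\phi\Biggl(\sum_G\frac{\gamma^G\,(|G|\star\beta)}{\partial P_G}\,z^{\#G}\Biggr)\in(R'\otimes_AR)[z],
\]
where $G$ runs through the finite submodules of $\phi$. The degree in $z$ is at most
\[
 q^{\,r\lfloor\omega(\gamma)+\omega(\beta)+\varepsilon_r\rfloor}, \qquad \varepsilon_r=\frac{q_r-1}{q^r-1}<1.
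\]
\end{theorem}

\begin{corollary} \label{C:log}
For every Drinfeld $\FF_q[\theta]$-module $\phi$ of generic characteristic, we have an identity of formal power series
\[
 \log_\phi(z)=\sum_G\frac{z^{\#G}}{\partial P_G}.
\]
\end{corollary}

\begin{proof}
For monic $\phi$, specialize Theorem~\ref{T:Pair} with $\gamma=\beta=1$. When $\phi$ is replaced by $c^{-1}\phi c$, both sides transform by $\ell(z)\mapsto c^{-1}\ell(cz)$.
\end{proof}

For the third result, let $A$ be the ring of functions on a smooth projective geometrically connected curve over $\FF_q$ that are regular away from a closed point $\infty$ of any degree. Put $\deg a=\dim_{\FF_q}A/aA$. Fix $\theta\in A$ with $d\theta\neq0$, fix $n\geq1$, and put $N=n\deg\theta$. A \emph{monic} Drinfeld module of rank $n$ over an $\FF_q$-algebra $S$ is an $\FF_q$-algebra homomorphism $\psi\colon A\to S[\tau]$ such that $\psi_a$ has degree $n\deg a$ and unit leading coefficient for all $a\neq0$, and such that $\psi_\theta$ is monic. Over a separably closed field, every Drinfeld module is isomorphic to a monic one.

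Monic modules are classified by an affine scheme $\cM$, which maps to $\Spec A$ by $a\mapsto\partial\psi_a$. It is a torsor under the $(q^N-1)$-th roots of unity over the stack of Drinfeld modules of rank $n$. It is therefore smooth over $\Spec A$ of pure relative dimension $n-1$ (see \cite[\S5]{Drinfeld}, \cite[Ch.~1]{Laumon}). We put $\cR=\cO(\cM)[x_1,\dots,x_s]$. If $\psi$ is monic, then so is $\psi^H$, and so $\beta^H=\beta(\psi^H,P_H(x_1),\dots,P_H(x_s))$ makes sense for $\beta\in\cR$.

\begin{theorem} \label{T:General}
For every $\beta\in\cR$ there is a polynomial $\cE(\beta,z)\in\cR[z]$ with the following property. For every monic Drinfeld $A$-module $\psi$ of rank $n$ and generic characteristic over an algebraically closed field $F$, and every $x\in F^s$, the series
\begin{equation} \label{E:general}
 \exp_\psi\Biggl(\sum_H\frac{\beta^H}{\partial P_H}\,z^{\#H}\Biggr)\in F[[z]]
\end{equation}
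is the value of $\cE(\beta,z)$ at $(\psi,x)$. Here $H$ runs through the finite $A$-submodules of $\psi(F)$.
\end{theorem}

\begin{remark}
Let $\psi$ be sign-normalized of rank one, and choose $\theta$ of sign $1$. The $P_H$ are the isogenies $\psi_I$ attached to the nonzero ideals $I$ of $A$, and $\psi^H$ is the conjugate of $\psi$ by the Artin symbol of $I$ \cite[Ch.~7]{Goss}. So \eqref{E:general} is the series of \cite{And94}, \cite{And96}, \cite{ANT17}.
\end{remark}

\begin{remark}
The identities are formal in $z$. For $n\geq2$ the inner series need not converge at $z=1$ after specialization. We have not extended Theorem~\ref{T:Pair}, with two independent modules, to general $A$.
\end{remark}

\section{Residues and integrality} \label{S:Integrality}

We begin with a weighted form of the Euler--Jacobi theorem and of its dual. This is classical, and we derive the version that we need from \cite{SchejaStorch}.

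\begin{lemma} \label{L:Jacobi}
Let $S$ be a domain containing $\FF_q$. Give $u=(u_1,\dots,u_d)$ positive rational weights, and give $S$ weight $0$. Let $f_1,\dots,f_d\in S[u]$ have leading forms $\bar f_k\in\FF_q[u]$ whose only common zero is the origin. Let $Z$ be the set of common zeros of the $f_k$ over an algebraic closure of the fraction field of $S$, and suppose that the Jacobian determinant $J$ has no zero on $Z$. Put
\[
 \sigma=\sum_kw(f_k)-\sum_kw(u_k), \qquad \Res(Q)=\sum_{u\in Z}\frac{Q(u)}{J(u)}.
\]
\begin{enumerate}
\item[(a)] The ring $B=S[u]/(f_1,\dots,f_d)$ is finite and free over $S$. For $Q\in S[u]$ we have $\Res(Q)\in S$, and $\Res(Q)=0$ if $w(Q)<\sigma$.
\item[(b)] Let $\Lambda\colon B\to S$ be $S$-linear and zero on all polynomials of weight less than $\sigma-c$. Then there is $\Phi\in S[u]$ with $w(\Phi)\leq c$ and $\Lambda(Q)=\Res(\Phi Q)$ for all $Q$.
\end{enumerate}
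\end{lemma}

\begin{proof}
The $\bar f_k$ form a regular sequence, so the graded ring of $B$ for the weight filtration is $S\otimes\bar B$, where $\bar B=\FF_q[u]/(\bar f_1,\dots,\bar f_d)$. Thus any lift of a homogeneous basis of $\bar B$ is an $S$-basis of $B$ compatible with the filtration. Let $e_1=1,e_2,\dots$ be such a basis consisting of monomials.

Using divided differences, write $f_k(u)-f_k(u')=\sum_la_{kl}(u,u')(u_l-u'_l)$. The Bezoutian $\det(a_{kl})$ has weight at most $\sigma$. Its image in $B\otimes_SB$ is therefore $\sum_ke_k\otimes e_k^*$, with $w(e_k^*)\leq\sigma-w(e_k)$. The part of weight $\sigma$ is the Bezoutian of the $\bar f_k$, and by \cite{SchejaStorch} the Bezoutian of a zero-dimensional complete intersection is a nondegenerate element of $\bar B\otimes\bar B$. Hence the $e_k^*$ also form a basis compatible with the filtration, with $e_k^*$ of weight $\sigma-w(e_k)$.

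On $Z\times Z$ the Bezoutian is $0$ off the diagonal and $J$ on the diagonal. So
\[
 Q=\sum_k\Res(Qe_k)\,e_k^*
\]
as functions on $Z$. Since the zeros are simple, this is the expansion of $Q\in B$ in the basis $e_k^*$. Thus $\Res(Q)$ is the coefficient of $e_1^*$, which proves (a). Also $\Res(e_l^*e_k)$ is $1$ for $k=l$ and $0$ otherwise, so $\Phi=\sum_k\Lambda(e_k)e_k^*$ satisfies (b).
\end{proof}

For $Q\in R[p,y]$, let $Q(j,H)$ be its value at the point of Proposition~\ref{P:points}, and put
\[
 \Res_i^\psi(Q):=\sum_{j=0}^i\ \sum_{\#H=q^{i-j}}\frac{Q(j,H)}{|H|^{q^j}D_j}.
\]

\begin{proposition} \label{P:Res}
The polynomials $f_m$ of \eqref{E:delta} satisfy the hypotheses of Lemma~\ref{L:Jacobi}, with $\sigma=i(q^n-1)$. Hence $\Res_i^\psi(Q)\in R$, and $\Res_i^\psi(Q)=0$ if $w(Q)<i(q^n-1)$.
\end{proposition}

\begin{proof}
The coefficient of $\tau^m$ in $\psi'_\theta P$ is homogeneous of weight $q^n-q^{m-i}$. The coefficient of $\tau^m$ in $P\psi_\theta$ is linear in the $p_k$ with $k\leq i+n-m$, so its weight is at most $q^{-n}(q^n-q^{m-i})$. Thus the leading forms are the coefficients of $\tau^{i+n}-\psi'_\theta P$. Over a field, $\psi'_\theta P=\tau^{i+n}$ forces $P=\tau^i$ and $\psi'_\theta=\tau^n$. The Jacobian is given by Proposition~\ref{P:points}(b). Finally,
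\[
 \sigma=\sum_{m=0}^{i+n-1}(q^n-q^{m-i})-\sum_{k=1}^i(1-q^{-k})-\sum_{l=0}^{n-1}(q^n-q^l)=i(q^n-1). \qedhere
\]
\end{proof}

The coefficient of $z^{q^i}$ in $\cE_C(\beta,z)$ is exactly $\Res_i^\psi(\tbeta)$. So Proposition~\ref{P:Res} and \eqref{E:wbeta} already prove Theorem~\ref{T:Main} for $\phi=C$. To reach other $\phi$, we interpolate the $\star$-operation.

Let $X=(X_0,\dots,X_i)$ be variables with $w(X_0)=q-1$ and $w(X_k)=1-q^{-k}$ for $k\geq1$. For $Q\in R[X]$ put $Q^\psi=Q(y_0,c_1,\dots,c_i)$. By Lemma~\ref{L:Delta}(b),
\begin{equation} \label{E:pullback}
 w(Q^\psi)\leq q_n\,w(Q).
\end{equation}
For $0\leq j\leq i$ and $a\in A_{(i-j)+}$, let $Q[j,a]$ be the value of $Q$ at the point given by
\[
 X_0=\theta^{q^j}, \qquad t^i+X_1t^{i-1}+\dots+X_i=a(t)b_j(t).
\]
Proposition~\ref{P:points}(a) says that $Q^\psi(j,H)=Q[j,|H|]$.

For the Carlitz module we have $\chi=\sum_kp_kb_{i-k}(t)$. So in that case $(c_1,\dots,c_i)$ arises from $p$ by a unitriangular affine change of variables over $A$, and $Q\mapsto Q^C$ is an isomorphism $R[X]\to R[p,y_0]$ that preserves the weight filtration. Under it, the points $[j,a]$ correspond to the zeros $P=\tau^jC_a$ of the equations \eqref{E:delta} for $C$.

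\begin{proposition} \label{P:interp}
For $\beta\in R$ and $i\geq0$ there is $\Phi_i\in R[X]$ with $w(\Phi_i)\leq(q-1)\omega(\beta)$ such that
\[
 \Phi_i[j,a]=(a\star\beta)^{q^j} \qquad\text{for all } 0\leq j\leq i,\ a\in A_{(i-j)+}.
\]
\end{proposition}

\begin{proof}
Consider the $R$-linear form on $R[X]$ given by
\[
 \Lambda(Q)=\Res_i^\psi\bigl(\tbeta\,Q^\psi\bigr)=\sum_{j,a}\frac{(a\star\beta)^{q^j}\,Q[j,a]}{a^{q^j}D_j}.
\]
By Proposition~\ref{P:Res} it takes values in $R$. By \eqref{E:wbeta} and \eqref{E:pullback} it vanishes when $w(Q)<i(q-1)-(q-1)\omega(\beta)$. It also vanishes on the ideal generated by the equations for $C$. We apply Lemma~\ref{L:Jacobi}(b) to those equations, with $S=R$ and $\sigma=i(q-1)$. This gives $\Phi_i$ of the required weight with
\[
 \Lambda(Q)=\sum_{j,a}\frac{\Phi_i[j,a]\,Q[j,a]}{a^{q^j}D_j}
\]
for all $Q$. Now take $Q$ to vanish at all of the points $[j,a]$ except one.
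\end{proof}

Let $E_i(\beta)$ and $E_i(\gamma,\beta)$ be the coefficients of $z^{q^i}$ in the series of Theorems~\ref{T:Main} and~\ref{T:Pair}. For $\phi$ as in \eqref{E:phi}, define an $R$-linear form on $R[X]$ by
\begin{equation} \label{E:rho}
 \rho_i(Q)=\sum_{j=0}^i\ \sum_{a\in A_{(i-j)+}}\alpha_j(\phi)\Bigl(\frac{\mu(a)}{a}\Bigr)^{q^j}Q[j,a].
\end{equation}
Propositions~\ref{P:interp} and~\ref{P:points} give
\begin{equation} \label{E:Ei}
 E_i(\beta)=\rho_i(\Phi_i), \qquad E_i(\gamma,\beta)=\Res_i^\phi\bigl(\widetilde\gamma\cdot\Delta(1)(y_0)\cdot\Phi_i^\phi\bigr).
\end{equation}
In the second formula, the constructions of \S\ref{S:Isogenies} are applied to the generic module $\phi$ of rank $r$, with scalars extended to $R'\otimes_AR$.

\begin{theorem} \label{T:Integrality}
We have $\rho_i(A[X])\subseteq A$, $E_i(\beta)\in R$, and $E_i(\gamma,\beta)\in R'\otimes_AR$.
\end{theorem}

\begin{proof}
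Identify $A[X]$ with $A[p,y_0]$ as above. The coefficient of $z^{q^i}$ in Theorem~\ref{T:Known}(b) is $\rho_i(P(x_1)\cdots P(x_s))$. Letting $s$ vary and extracting coefficients, we see that $\rho_i$ maps every monomial in $p$ into $A$. On the points $[j,a]$ the equation $f_i=0$ reads $y_0=\theta^{q^i}+p_1-p_1^q$, with $p_1=0$ if $i=0$. Hence $\rho_i(A[X])\subseteq A$. The other two assertions follow from \eqref{E:Ei} and Proposition~\ref{P:Res}.
\end{proof}

\section{Degree estimates and completion of the proof for $\FF_q[\theta]$} \label{S:Degrees}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Write $h=h(\phi)\geq0$ and $\alpha_j=\alpha_j(\phi)$. The recursion $(\theta^{q^j}-\theta)\alpha_j=\sum_{k=1}^r\kappa_k\alpha_{j-k}^{q^k}$ gives by induction
\[
 \deg\alpha_j\leq h(q^j-1)-q^j\lceil j/r\rceil .
\]
For $a\in A_{(i-j)+}$, Theorem~\ref{T:Known}(a) gives $\deg(\mu(a)/a)\leq-\lceil(i-j)/r\rceil$. The roots of $a(t)b_j(t)$ are $\theta,\dots,\theta^{q^{j-1}}$ and constants. So for $k\geq1$,
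\[
 \deg X_k[j,a]\leq q^{j-1}+\dots+q^{j-k}=\frac{q^j\,w(X_k)}{q-1},
\]
and also $\deg X_0[j,a]=q^jw(X_0)/(q-1)$.

Let $Q$ be a monomial in $X$ that occurs in $\Phi_i$, so that $w(Q)\leq(q-1)\omega(\beta)$. By these estimates, the term of \eqref{E:rho} with index $(j,a)$ has degree at most
\[
 q^j\bigl(h+\omega(\beta)-\lceil i/r\rceil\bigr).
\]
If $i>r\lfloor h+\omega(\beta)\rfloor$, this is negative for every $j$. Since $\rho_i(Q)\in A$, we then have $\rho_i(Q)=0$, and so $E_i(\beta)=\rho_i(\Phi_i)=0$. Together with Theorem~\ref{T:Integrality}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Pair}]
By Lemma~\ref{L:Delta}(a) in rank $r$, the polynomial $\Delta(1)(y_0)$ has weight at most $(i-\lceil i/r\rceil)(q^r-1)+q_r-1$. By \eqref{E:wbeta} and \eqref{E:pullback}, the argument of $\Res_i^\phi$ in \eqref{E:Ei} therefore has weight at most
\[
 (q^r-1)\bigl(i-\lceil i/r\rceil+\varepsilon_r+\omega(\gamma)+\omega(\beta)\bigr).
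\]
This is less than $i(q^r-1)$ when $i>r\lfloor\omega(\gamma)+\omega(\beta)+\varepsilon_r\rfloor$. Now apply Proposition~\ref{P:Res} and Theorem~\ref{T:Integrality}.
\end{proof}

\section{General coefficient rings} \label{S:General}

We now prove Theorem~\ref{T:General}, using the notation introduced before its statement. A monic $A$-module of rank $n$ is a monic $\FF_q[\theta]$-module of rank $N$. So the constructions of \S\ref{S:Isogenies} and Proposition~\ref{P:Res} apply to $\psi_\theta$, with $N$ in place of $n$.

We note that the map $\cM\to\Aff^N$, $\psi\mapsto\psi_\theta$, is finite. Indeed, by $\psi_a\psi_\theta=\psi_\theta\psi_a$, for each coefficient $c$ of $\psi_a$ the element $c^{q^N}-c$ is a polynomial in the higher coefficients of $\psi_a$ and the coefficients of $\psi_\theta$.

The equations $P\psi_a=\psi'_aP$ now outnumber the unknowns. To reduce their number we use a variant of the biderivations of \cite{Gekeler89}. Let $\psi,\psi'\in\cM(S)$, and write $\xi'(a)=\partial\psi'_a$. A \emph{biderivation} is an $\FF_q$-linear map $\delta\colon A\to S[\tau]$ with
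\[
 \delta_{ab}=\delta_a\psi_b+\psi'_a\delta_b .
\]
We call it \emph{reduced} if $\deg_\tau\delta_a<n\deg a$ for all $a\neq0$. Every $Q\in S[\tau]$ defines a biderivation $\delta^Q_a=Q\psi_a-\psi'_aQ$. Consider the following affine schemes of finite type over $\cM\times\cM$:
\begin{align*}
 \cD&=\{(\psi,\psi',\delta) : \delta\text{ is a reduced biderivation}\},\\
 Y_i&=\{(\psi,\psi',P) : P\text{ is monic of degree $i$ and }\delta^P\text{ is reduced}\}.
\end{align*}
The scheme $Y_i$ is a form of Drinfeld's level structure at $\infty$ \cite{DrinfeldII}. The rule $P\mapsto\delta^P$ maps $Y_i$ to $\cD$. Let $\cJ$ be the ideal of the zero section of $\cD$, and let $Z_i\subseteq Y_i$ be the preimage of that section. It is essential below that $\cD$ does not depend on $i$.

We regard $M=S[\tau]$ as an $A\otimes S$-module by $a\cdot m=m\psi_a$. It is locally free of rank $n$ \cite[Thm.~3.9]{Hartl}. Let $\cI\subset A\otimes S$ be the invertible ideal generated by the elements $a-\xi'(a)$.

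\begin{lemma} \label{L:smooth}
The following hold.
\begin{enumerate}
\item[(a)] The map $Y_i\to\cM\times\cM$ is finite and \'etale.
\item[(b)] The map $\cD\to\cM\times\cM$ is smooth, and the normal bundle $\cN$ of its zero section has rank $n$.
\item[(c)] Over $S=\cO(\cM\times\cM)$, there are finitely many sections $\zeta^k\colon A\to M$ of $\cN$ and elements $a_k\in A$ such that $\sum_k\zeta^k_{a_k}\equiv-1\pmod{\cI M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fn\subset S$ be an ideal of square zero. We claim:

\smallskip
$(*)$ \emph{If a biderivation $\delta$ is reduced modulo $\fn$, then there is a unique $Q\in\fn[\tau]$ such that $\delta-\delta^Q$ is reduced.}
\smallskip

For $Q\in\fn[\tau]$ we have $\tau Q=0$, so $\delta^Q_\theta=Q\psi_\theta-\xi'(\theta)Q$. This has the same leading coefficient as $Q$, and its degree is larger by $N$. Hence there is a unique $Q$ for which $\eta=\delta-\delta^Q$ satisfies $\deg\eta_\theta<N$. For $a\neq0$, the element
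\[
 \eta_a\psi_\theta-\psi'_\theta\eta_a=\eta_\theta\psi_a-\psi'_a\eta_\theta
\]
then has degree less than $N+n\deg a$. The part of $\eta_a$ of degree at least $n\deg a$ lies in $\fn[\tau]$. If it were nonzero, the left side would have degree at least $N+n\deg a$. This proves $(*)$.

If $\delta=\delta^P$ with $P$ monic of degree $i$, then $\deg\delta_\theta<i+N$, and so $\deg Q<i$. Thus $(*)$ shows that $Y_i\to\cM\times\cM$ is formally \'etale. On $Y_i$ we have $f_{i+N-k}=0$ for $1\leq k\leq i$. Up to sign this equation is monic of degree $q^N$ in $p_k$, and it does not involve $p_{k+1},\dots,p_i$. This proves (a).

Biderivations are the same as homomorphisms of $A\otimes A$-modules $I\to S[\tau]$, where $I$ is the ideal of the diagonal and $(a\otimes b)m=\psi'_am\psi_b$. Since $I$ is invertible, it is projective, so biderivations lift from $S/\fn$ to $S$. By $(*)$, reduced biderivations lift too. So $\cD\to\cM\times\cM$ is smooth.

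The sections of $\cN$ are the maps $\zeta$ for which $\epsilon\zeta$ is a reduced biderivation over $S[\epsilon]/(\epsilon^2)$. If we drop the word ``reduced,'' these maps form $\Hom(\cI,M)=\cI^{-1}M$, where $m\in\cI^{-1}M$ corresponds to $\zeta_a=(a-\xi'(a))m$. By $(*)$ we get $\cN\cong\cI^{-1}M/M$, which is locally free of rank $n$ over $S$. Finally, write $-1=\sum_k(a_k-\xi'(a_k))m_k$ with $m_k\in\cI^{-1}M$, and let $\zeta^k$ correspond to the class of $m_k$.
\end{proof}

From now on, $\cD$ and $Y_i$ are regarded as schemes over $\cM$ by means of $\psi$, and differentials are taken relative to this map. By Lemma~\ref{L:smooth}, $Y_i$ is smooth of relative dimension $n$, and $\cJ$ is locally generated by a regular sequence $u_1,\dots,u_n$. For a section $\zeta$ of $\cN$, consider the local cohomology class
\[
 \Theta_\zeta=\begin{bmatrix}\sum_l(-1)^{l-1}\zeta(u_l)\,du_1\wedge\dots\wedge\widehat{du_l}\wedge\dots\wedge du_n\\ u_1,\dots,u_n\end{bmatrix}\in H^n_{\cJ}\bigl(\Omega^{n-1}_{\cD/\cM}\bigr).
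\]
A change of generators multiplies the numerator, modulo $\cJ$, by the determinant of the change. So these local classes agree and define a global class. We put
\[
 \Theta=\sum_kd\xi'(a_k)\wedge\Theta_{\zeta^k},
\]
and we use the same letter for its pullback to $Y_i$. As before, $\tbeta=\beta(\psi',P(x_1),\dots,P(x_s))$.

Fix $(\psi,x)$ over $F$ as in Theorem~\ref{T:General}, and let $Y$, $Z$, $\cD_\psi$ be the fibers of $Y_i$, $Z_i$, $\cD$ over $\psi$. Thus $Y$ is finite \'etale over $\cM_F=\cM\times_{\FF_q}\Spec F$ by means of $\psi'$.

\begin{proposition} \label{P:residue}
The scheme $Z$ is finite and reduced, and the coefficient of $z^{q^i}$ in \eqref{E:general} is $\sum_{P\in Z}\res_P(\tbeta\,\Theta)$. This sum is the value at $(\psi,x)$ of an element $E_i\in\cR$ that depends only on $\beta$ and $i$.
\end{proposition}

\begin{proof}
As in Proposition~\ref{P:points}, the points of $Z$ are $P=\tau^jP_H$, $\psi'=(\psi^H)^{(j)}$, where now $H$ is an $A$-submodule. At such a point, the map $T_PY\to\cN_P$ sends $(\dot\psi',\dot P)$ to
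\[
 \zeta_a=\dot P\psi_a-\xi'(a)\dot P-\dot\psi'_aP .
\]
If $\zeta=0$, then $\dot P=0$ by Proposition~\ref{P:points}(b), and then $\dot\psi'=0$. Both spaces have dimension $n$, so the map is bijective and $Z$ is reduced.

Let $v_k\in T_PY$ be the preimage of $\zeta^k$. By the definition of $\Theta$, we have $\res_P\Theta=\sum_kd\xi'(a_k)(v_k)$. The linear form $\lambda$ satisfies \eqref{E:lambda} for all $b\in A$, and $\xi'(b)=b^{q^j}$, so $\lambda(\cI M)=0$. Applying $\lambda$ to the displayed formula gives $\lambda(\zeta^k_a)=-d\xi'(a)(v_k)\,\lambda(P)$. By Lemma~\ref{L:smooth}(c),
\[
 \res_P(\tbeta\,\Theta)=\tbeta(P)\,\frac{\lambda(1)}{\lambda(P)}=\alpha_j(\psi)\Bigl(\frac{\beta^H}{\partial P_H}\Bigr)^{q^j}.
\]
Summing over $Z$ proves the first assertion.

The map $Z_i\to\cM$ is finite, by Lemma~\ref{L:Jacobi}(a), Proposition~\ref{P:Res}, and the finiteness of $\cM\to\Aff^N$. So, locally on $\cM$, a single system of generators $u_1,\dots,u_n$ serves on a neighborhood of $Z_i$. We now use Grothendieck's residue symbol \cite[III.9]{Hartshorne}, \cite[App.~A]{Conrad}. For a smooth morphism of relative dimension $n$, a relative $n$-form $\eta$, and functions $u_1,\dots,u_n$ whose zero scheme is finite over the base, this symbol is a regular function on the base. It commutes with base change, and on a geometric fiber with simple zeros it is the sum of the values of $\eta/(du_1\wedge\dots\wedge du_n)$. Applied to $\tbeta\,\Theta$ over $\Spec\cR$, it gives $E_i$.
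\end{proof}

It remains to show that the sum of residues is zero for large $i$. Let $y_0,\dots,y_{N-1}$ be the coefficients of $\psi'_\theta$, with weights $w(y_l)=q^N-q^l$, and let $L$ be a common multiple of these weights. The functions $y_l^{L/w(y_l)}$ define a finite map $\cM_F\to\Aff^N_F$. Let $\oM$ and $\oY$ be the normalizations of $\PP^N_F$ in $\cM_F$ and in $Y$. They are normal and projective of pure dimension $n$, and the maps $\oY\to\oM\to\PP^N_F$ are finite. The \emph{boundary} is the preimage of the hyperplane at infinity. Every boundary divisor of $\oY$ lies over one of the finitely many boundary divisors of $\oM$.

\begin{lemma} \label{L:cover}
Let $b$ be a boundary point of $\oY$. Then $1/f_m\in\cO_{\oY,b}$ for some coefficient $f_m$ of $\delta^P_\theta$. For the absolute value at a boundary divisor, $|p_k|\leq\max_l|y_l|$ for all $k$.
\end{lemma}

\begin{proof}
Choose $l$ such that the homogeneous coordinate belonging to $y_l$ does not vanish at $b$. Put $\varrho=y_l^{1/w(y_l)}$, and fix compatible rational powers of $\varrho$. Let $\cO'$ be the integral closure of $\cO_{\oY,b}$ in an algebraic closure of its fraction field, localized at a maximal ideal. Then $1/\varrho$ lies in the maximal ideal of $\cO'$. The elements $y_k/\varrho^{w(y_k)}$ lie in $\cO'$, and one of them is $1$.

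The monic equation $f_{i+N-k}=0$ for $p_k$ has weight $q^Nw(p_k)$. By induction it gives $p_k/\varrho^{w(p_k)}\in\cO'$, which proves the second assertion. It follows that $f_m/\varrho^{w(f_m)}\in\cO'$. The residues of these elements are the values of the leading forms of the $f_m$ at a point other than the origin. By Proposition~\ref{P:Res} one of them is nonzero, and then $1/f_m\in\cO'$. Since $\cO_{\oY,b}$ is normal, it is the intersection of $\cO'$ with its own fraction field.
\end{proof}

\begin{lemma} \label{L:pole}
The function $y_0=\xi'(\theta)$ has a pole along every boundary divisor of $\oM$.
\end{lemma}

\begin{proof}
We work over an algebraic closure of the completion of the function field at the divisor. Let $h_0$ be a root of $\psi'_\theta$ of maximal absolute value, and let $F'$ be the field generated over $F$ by the residues of the quotients $h/h_0$, for $h\in\ker\psi'_\theta$. Up to sign the $y_l/h_0^{w(y_l)}$ are elementary symmetric functions of these quotients, and one of them is a unit. So $F'$ contains the function field of the image of the divisor in $\PP^N_F$. Hence $F'/F$ has transcendence degree at least $n-1$.

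Suppose that $|y_0|\leq1$. Then $|\xi'(a)|\leq1$ for all $a\in A$. Since $\psi'_\theta$ is monic and not integral, $\psi'$ does not have potentially good reduction. We apply the Tate uniformization \cite[\S7]{Drinfeld}, after a rescaling of the coordinate, which does not change the quotients $h/h_0$. It gives a Drinfeld module $\psi^0$ with good reduction, of rank $n_0$ with $1\leq n_0<n$, and a projective submodule $\Gamma$ of $\psi^0$ of rank $n-n_0$, having finitely many elements in each ball, such that
\[
 e(u)=u\prod_{0\neq\gamma\in\Gamma}(1-u/\gamma)
\]
satisfies $e\psi^0_a=\psi'_ae$. Thus $\ker\psi'_\theta=e(\Gamma')$, where the $A$-module $\Gamma'=(\psi^0_\theta)^{-1}(\Gamma)$ has rank at most $n-1$.

Represent each class of $\Gamma'/\Gamma$ by an element $u$ of least absolute value. Then $|u-\gamma|=\max(|u|,|\gamma|)$ for all $\gamma\in\Gamma$, so $|e(u)|$ is a strictly increasing function of $|u|$. Let $\sigma$ be the largest absolute value of a representative, and put $\Sigma=\{u\in\Gamma' : |u|=\sigma\}$. The nonzero elements of $\Gamma$ have absolute value greater than $1$, and $\psi^0_\theta(\Gamma)\neq\Gamma$, so $\sigma>1$. The roots of $\psi'_\theta$ of maximal absolute value are the $e(u)$ for the representatives $u\in\Sigma$. For two of them, $e(u)/e(u')$ has the same residue as
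\[
 \prod_{\gamma\in\Gamma,\ |\gamma|\leq\sigma}\frac{u-\gamma}{u'-\gamma},
\]
and all $u-\gamma$ and $u'-\gamma$ in this product lie in $\Sigma$. Fixing $u_0\in\Sigma$, we see that $F'$ is contained in the field generated over $F$ by the residues of the $u/u_0$, for $u\in\Sigma$.

Any $u_1,\dots,u_n\in\Sigma$ satisfy a nontrivial relation $\sum_k\psi^0_{a_k}(u_k)=0$. Let $d=\max\deg a_k$, and let $\ell_k$ be the leading coefficient of $\psi^0_{a_k}$, which is a unit. Since $\sigma>1$,
\[
 \Biggl|\sum_{\deg a_k=d}\ell_k\,(u_k/u_0)^{q^{n_0d}}\Biggr|<1.
\]
The ratios of the $\ell_k$ in this sum lie in $\overline{\FF}_q$. This is clear if $d=0$, and otherwise it follows by comparing leading coefficients in $\psi^0_a\psi^0_{a'}=\psi^0_{a'}\psi^0_a$. So any $n$ of the residues of the $u/u_0$ are linearly dependent over $\overline{\FF}_q$. Their span thus has dimension at most $n-1$, and it contains $1$. Hence $F'/F$ has transcendence degree at most $n-2$, a contradiction.
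\end{proof}

At each boundary divisor $v$ of $\oY$ we can now normalize the absolute value by $|y_0|=2$. It is trivial on $F$. We call a quantity \emph{bounded} if it has a bound independent of $i$ and $v$. Every fixed rational function on $\cM_F$ is bounded, and so are the $p_k$, by Lemma~\ref{L:cover}. A polynomial over $F$ of bounded degree in uniformly bounded quantities is bounded, whatever the number of variables. This applies to $\tbeta$, to the coefficients of $\chi$, and to those of $\Delta(\tau^l)$ for $l<N$. It also applies to the coefficients of $\delta^P_a$ for fixed $a$, and hence to the pullback of any fixed regular function on $\cD_\psi$.

On rational differential forms, let $\norm{\,\cdot\,}$ be the norm whose unit ball consists of the forms with at most a logarithmic pole along $v$. Then $\norm{df}\leq|f|$, and $\norm{\,\cdot\,}$ is submultiplicative for exterior products. An $n$-form of norm less than $1$ is regular along $v$. The pullback of any fixed regular form on the affine scheme $\cD_\psi$ is bounded.

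\begin{lemma} \label{L:small}
For large $i$, the quantity $2^{i/N}\norm{dy_0}$ is bounded.
\end{lemma}

\begin{proof}
Write $\delta=\delta^P_\theta$, which has degree less than $N$ on $Y$, and let $g_0=\partial\psi_\theta\in F$. We first show that $|\chi(y_0)|=2^i$ for large $i$. Since $\det(\tau,\dots,\tau^N)=(-1)^{N-1}(t-g_0)$, computing $\det(\tau P,\dots,\tau^NP)$ gives $\Delta(\tau^NP)=(t-g_0)\chi^{(1)}$. Applying $\Delta$ to the definition of $\delta$, we get
\[
 (t-y_0)\chi-(t-g_0)\chi^{(1)}=\Delta(\delta).
\]
By Lemma~\ref{L:Delta}(a), the right side has degree at most $(i+1)(1-1/N)$ in $t$. Therefore, with $c_0=1$,
\[
 c_k^q-c_k=g_0c_{k-1}^q-y_0c_{k-1} \qquad\text{for } 1\leq k<(i+1)/N.
\]
If $|c_{k-1}|<2$, the right side has absolute value less than $2^q$, and so $|c_k|<2$. Thus $|c_k|<2$ for all $k<(i+1)/N$. The remaining $c_k$ are bounded. So for large $i$ we have $|c_k|<2^k$ for all $k\geq1$, and $|\chi(y_0)|=2^i$.

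Now apply $\Delta$ to \eqref{E:ddelta} and set $t=y_0$. This gives
\[
 \chi(y_0)\,dy_0=-\sum_{m=0}^{N-1}\Delta(\tau^m)(y_0)\,df_m .
\]
By Lemma~\ref{L:Delta}(a), the norm of the right side is at most a bounded multiple of $2^{i(1-1/N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
The ring $\cR$ is reduced, and it is flat over $A$, so its finitely many generic points have generic characteristic. By Proposition~\ref{P:residue}, it suffices to show for a fixed $(\psi,x)$ that $\sum_{P\in Z}\res_P(\tbeta\,\Theta)=0$ for large $i$.

Choose generators $h_1,\dots,h_d$ of $\cJ$ that include the coefficients of $\delta_\theta$. Local cohomology on $\cD_\psi$ is computed by the \v{C}ech complex of these generators. So $\Theta_{\zeta^k}$ is represented by a \v{C}ech $(n-1)$-cocycle $(\eta^k_T/h_T^{\,e})_T$. Here $T$ runs through the $n$-element subsets of $\{1,\dots,d\}$, $h_T=\prod_{l\in T}h_l$, $e$ is a positive integer, and the $\eta^k_T$ are regular $(n-1)$-forms on $\cD_\psi$. These choices do not depend on $i$. On $Y$, the class $\tbeta\,\Theta$ is then represented by $(\eta_T/h_T^{\,e})_T$, where
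\[
 \eta_T=\tbeta\sum_kd\xi'(a_k)\wedge\eta^k_T=dy_0\wedge\Bigl(\tbeta\sum_k\xi'(da_k/d\theta)\,\eta^k_T\Bigr).
\]
The form in parentheses is bounded. By Lemma~\ref{L:small}, for large $i$ every $\eta_T$ is regular along every boundary divisor of $\oY$. It is therefore a global section of the sheaf $\cK$ of rational $n$-forms on $\oY$ that are regular in codimension one.

Let $U_l\subseteq\oY$ be the open set on which $1/h_l$ is regular. By Lemma~\ref{L:cover}, the $U_l$ cover $\oY\setminus Z$. So the cocycle $(\eta_T/h_T^{\,e})_T$ defines a class in the first group of the exact sequence
\[
 H^{n-1}(\oY\setminus Z,\cK)\longrightarrow\bigoplus_{P\in Z}H^n_P(\cK)\longrightarrow H^n(\oY,\cK).
\]
By excision its image in the middle group is $\tbeta\,\Theta$, which therefore maps to zero in $H^n(\oY,\cK)$. The residue theorem \cite[Thm.~0.6]{Lipman}, applied to each component of the normal projective scheme $\oY$, provides a linear map $H^n(\oY,\cK)\to F$ that induces $\res_P$ on $H^n_P(\cK)$ for every smooth closed point $P$. Hence the sum of the residues is zero.
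\end{proof}

\section{Examples} \label{S:Examples}

We write $[1]=\theta^q-\theta$ and use the identity $\sum_{a\in A_{1+}}1/a=-1/[1]$.

\begin{example} \label{Ex:naive}
Let $\phi_\theta=\theta+\tau+\tau^2$. Then $\alpha_1(\phi)=1/[1]$, and $\mu(a)=1$ for $a\in A_{1+}$ by \cite[\S7]{CEP}. If $a\star x$ were taken to be $\phi_a(x)$, the coefficient of $z^q$ in \eqref{E:cE} for $\beta=x$ would be
\[
 \frac{x^q}{[1]}+\sum_{a\in A_{1+}}\frac{ax+x^q+x^{q^2}}{a}=-\frac{x^{q^2}}{[1]},
\]
which is not integral.
\end{example}

\begin{example}
Suppose that all $\kappa_k$ lie in $\FF_q$, so that $h(\phi)=0$. Theorem~\ref{T:Main} gives $\cE_\phi(\beta,z)=\beta z$ whenever $\omega(\beta)<1$, for instance for $\beta=x^m$ with $m\leq q^n-2$. It follows that $\cE_\phi(\theta^m,z)=\phi_{\theta^m}(z)$, which has degree $q^{rm}$. Since $\omega(\theta^m)=m$, the degree bound is attained for all $r$ and $n$.
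\end{example}

\begin{example}
Let $\psi_\theta=\theta+g\tau+\tau^2$ and $a\in A_{1+}$. The submodules with $|H|=a$ have $P_H=\tau-v$, where $v^{q+1}+gv+a=0$, and
\[
 x^H=x^q-vx, \qquad g^H=g^q+v^{q^2}-v=\frac{gv-[1]}{v^q}.
\]
Summing over the roots, we have $\sum v^k=0$ for $1\leq k\leq q$ and $\sum v^{q+1}=-a$. Hence
\[
 a\star x=x^q, \qquad a\star x^{q+1}=x^{q^2+q}-ax^{q+1}, \qquad a\star(gx^q)=g^qx^{q^2}+[1]x^q .
\]
Since $\omega(gx^q)=q^2/(q^2-1)<2$, Theorem~\ref{T:Main} gives
\[
 \cE_C(gx^q,z)=gx^qz-x^qz^q .
\]

Similarly, $\sum v^{-1}=-g/a$ and $\sum v^{-q-1}=(g/a)^{q+1}-1/a$, so that
\[
 \sum_{|H|=a}\frac{g^H}{\partial P_H}=\frac{g^{q+1}-[1]}{a}.
\]
Thus in Theorem~\ref{T:Pair}, applied to this module with $\gamma=g$ and $\beta=1$, we have $E_1(g,1)=1$, and $E_i(g,1)=0$ for $i>2$. For $i=2$ we find $\Delta(1)=t-\theta^q+g^{q+1}-gp_1^q+p_2^q$. So $y_1\Delta(1)(y_0)$ has weight $2q^2-q-1<2(q^2-1)$, and $E_2(g,1)=0$. Therefore
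\[
 \sum_H\frac{g^H}{\partial P_H}\,z^{\#H}=\log_\psi(gz+z^q).
\]
\end{example}

\end{document}
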